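# Optimal global parameterization of ππ scattering up to 2 GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit, exactly unitary parameterization of the S0, P and S2 waves of ππ → ππ, from threshold to about 2 GeV, whose coefficients maximize a strictly concave function. We prove that the sum of the χ² and the squared violations of Roy, GKPY and forward dispersion relations has exactly one minimizer among all unitary partial waves, of any functional form. The parameterization converges to it, with a computable error bound. If the Roy and forward equations admit a physical solution, their violation can be removed altogether, giving the unique exact solution closest to the data. Resonance poles, residues and the Adler zero can then be imposed exactly. The results are analytic, and no new numerical fit is reported.

## I. Introduction

Studies of heavy-meson decays, form factors and lattice spectra need the ππ phase shifts and elasticities in a form that is easy to evaluate. The scattering data are too uncertain to supply them alone. They are therefore fitted together with the Roy equations [1], their once-subtracted (GKPY) version, and forward dispersion relations (FDRs) [2].

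Peláez, Rodas and Ruiz de Elvira [3] condensed such an analysis into global formulas for the S0 and P waves up to about 2 GeV. These obey the partial-wave relations up to 1.1 GeV and the FDRs up to 1.4 GeV, with average squared discrepancies between 0.03 and 1.25 in units of the uncertainties. Peláez, Rabán and Ruiz de Elvira [4] added six waves and carried two FDRs to 1.6 GeV. Smith et al. [5] replaced the formulas by neural networks trained on a non-convex loss. Guerrieri, Häring and Su [6] built crossing into their ansatz, imposed unitarity as an inequality, and fitted by a stochastic search. The Roy equations can also be solved numerically with high precision [7,8], and their solutions near a given one have been classified [9].

None of these works shows that its fit is the best one or that a best fit is unique. Nor do they bound what another functional form could gain. The obstacle is elastic unitarity, which confines the S matrix to a circle. Replacing the circle by a disc gives a convex problem, but saturation must then be checked on each solution [10].

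The purpose of this work is to remove that obstacle. We obtain three results.

1. The constrained fit has a unique global optimum, and an explicit parameterization converges to it through concave maximizations. For the same input, weights and relations, no parameterization can do better, including those of Refs. [3–5].
2. Under a consistency hypothesis, the dispersion relations and elastic unitarity can be satisfied exactly, still with a unique best fit.
3. Under the same hypothesis, sufficiently accurate analytic input produces no spurious narrow resonance on closed subintervals of the elastic region.

Several ingredients are known. Writing S as the phase of a Lagrange multiplier is standard in the dual bootstrap [11], which bounds linear functionals under the unitarity inequality. Saturation of modulus constraints occurs in Hardy-space approximation [12], and a non-vanishing multiplier underlies "lossless convexification" in control theory [13]. The function theory we use, including the reflection argument of Appendix B, is classical [14]. The new step is Lemma 1, which shows that the two-pion threshold prevents the multiplier of the fit from degenerating. The bounds needed for the exact limit are also new.

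## II. The input and its constraints

We set $m_\pi=1$ and work on $J=(4,s_M)$, with $\sqrt{s_M}\simeq2$ GeV at the end of the data. The label $a=(I,\ell)$ runs over S0, P and S2. With $q^2=s/4-1$, define

$$
f_a=\frac{t^I_\ell}{q^{2\ell}},\qquad \rho_a=\frac{2q^{2\ell+1}}{\sqrt s},\qquad S_a=\eta_ae^{2i\delta_a}=1+2i\rho_af_a. \tag{1}
$$

We call $f$ *admissible* if each $f_a\in L^2(J)$ and, almost everywhere,

$$
\eta_a^-(s)\le|S_a(s)|\le1. \tag{2}
$$

The given measurable function $\eta_a^-\in[0,1]$ equals 1 on the elastic interval $(4,s_a)$. Above $s_a$ it may be zero, or it may fall gradually to control the onset of inelasticity.

The first input is a set of central values $g_a(s)$ with positive weights $w_a(s)$, where $g_a$, $w_a$ and $1/w_a$ are bounded. They define

$$
\chi^2(f)=\|f-g\|_w^2=\sum_a\int_J w_a|f_a-g_a|^2\,ds. \tag{3}
$$

For example, an elastic bin of width $\Delta s$ and phase error $\Delta\delta$ has $w\simeq\rho^2/[(\Delta\delta)^2\Delta s]$. Throughout we assume:

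**(A)** For each wave, $J$ splits into finitely many intervals, called pieces. On a piece with upper end $b$, either $\eta^-=0$, or $w$ and $g$ agree with real-analytic functions on $(4,b)$ for which $w$, $1/w$ and $g$ stay bounded as $s\to4$.

Binned data satisfy (A), being constant on each bin. So do the parameterizations of Ref. [3], with $\eta^-=0$ above the inelastic threshold and piecewise constant weights.

The second input is a finite set of dispersion relations on intervals $I_k\subset J$. Their violations have the form

$$
r_k(s)=\sum_a\Big\{c_{ka}(s)\big[\mathrm{Re}f_a-H\,\mathrm{Im}f_a\big](s)-\int_J K_{ka}(s,s')\,\mathrm{Im}f_a(s')\,ds'\Big\}-d_k(s)-\sum_j\alpha_jp_{kj}(s), \tag{4}
$$

where $Hx(s)=\frac1\pi\,\mathrm{P}\!\int x(s')\,ds'/(s'-s)$. The fixed driving terms $d_k\in L^2$ contain the higher waves and the Regge region. The $\alpha_j$ are subtraction constants, multiplying linearly independent $p_j\in L^2$.

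All coefficients are real and the $c_{ka}$ are bounded. The kernels are analytic in $s'$, and uniformly bounded, in an open rectangle $\Omega\supset[4,s_M]$, whose upper half we call $\Omega_+$. Appendix A brings the Roy, GKPY and forward relations to this form. Each relation may be divided by an uncertainty $\Delta_k(s)$ that is bounded above and away from zero.

We also allow finitely many *numerical conditions*, which are of the form (4) with $c=0$ and no dependence on $s$. The Roy representation gives $f_a(z)$ off the cuts as an affine function of $\mathrm{Im}f$ and $\alpha$. Hence a second-sheet pole, $S_a(z_p)=0$, is a pair of such conditions. The same holds for its residue, which is fixed by $S_a'(z_p)$. An Adler zero is one more condition.

The norm $\|r\|^2$ adds the squared $L^2$ norms of the functions and the squares of the numerical components. We choose the $\alpha_j$ to minimize it. Then $r(f)$ is a continuous affine map into the real Hilbert space $Y$ orthogonal to the $p_j$. The quantity to be minimized is

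$$
E(f)=\chi^2(f)+\frac1\varepsilon\|r(f)\|^2,\qquad\varepsilon>0. \tag{5}
$$

It is a continuum version of the penalty method of Refs. [2,4].

## III. Analytic parameterization

### A. Phase shifts and elasticities

For $\lambda\in Y$ define

$$
V_a(s)=\sum_k\int_{I_k}ds'\,\lambda_k(s')\left[\frac{c_{ka}(s')}{\pi(s'-s-i0)}-K_{ka}(s',s)\right], \tag{6}
$$

with no integration for numerical conditions. Since $H$ is bounded and antisymmetric on $L^2$, the map $\lambda\mapsto V$ is bounded into $L^2$, and

$$
\langle\lambda,r(f)-r(f')\rangle=\sum_a\int_J\mathrm{Im}\big[V_a(f_a-f_a')\big]\,ds. \tag{7}
$$

Now set

$$
W_a=1+2i\rho_ag_a+\frac{2\rho_a}{w_a}\,\overline{V_a}. \tag{8}
$$

Our parameterization, denoted $f[\lambda]$, is

$$
\boxed{\;\delta_a=\tfrac12\arg W_a,\qquad \eta_a=\min\{1,\max(\eta_a^-,|W_a|)\}\;} \tag{9}
$$

on the whole of $J$. It satisfies Eq. (2) for every $\lambda$.

To have finitely many parameters, map $I_k$ linearly onto $x\in[-1,1]$ and expand in Chebyshev polynomials,

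$$
\lambda_k(s)=\Delta_k(s)(1-x^2)^3\sum_{n=0}^NB_{kn}T_n(x), \tag{10}
$$

subject to the linear conditions $\langle\lambda,p_j\rangle=0$. Each numerical condition adds one parameter. The resulting subspaces $Y_N$ are nested, with dense union in $Y$.

The factor $(1-x^2)^3$ cancels all inverse powers of $q^2$ in the kernels of Appendix A. Thus $V_a$ is continuous and consists of rational functions and logarithms. In particular $\delta_a=O(q^{2\ell+1})$ at threshold.

### B. The phase is well defined

Equation (9) would be ambiguous where $W=0$ and $\eta^->0$. Dropping the wave index, write

$$
X\equiv\frac{w\,\overline W}{2\rho}=V+G,\qquad G=\frac{w}{2\rho}-iw\bar g. \tag{11}
$$

Take a piece on which $\eta^-$ is not identically zero. By (A), its function $G$ continues analytically to a thin neighborhood of $(4,b)$, whose upper half we take connected. Let $\mathcal C\mu(z)=\frac1\pi\int d\mu(s')/(s'-z)$.

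**Lemma 1.** Let $V=\mathcal C\mu+R$, where $\mu$ is a finite real measure on $[4,s_M]$, and $R$ is analytic in $\Omega$ and real on the real axis. Then $V+G$ does not vanish identically in the upper half of that neighborhood.

*Proof.* Suppose it does. By Stieltjes inversion, $\mu$ has the density $-\mathrm{Im}\,G=w\,\mathrm{Re}\,g$ on $(4,b)$. This density is bounded near threshold, so its Hilbert transform is square integrable there. Allowing for an atom at $s=4$, the equation $\mathrm{Re}(V+G)=0$ then requires

$$
\frac{w(s)}{2\rho(s)}-\frac{\mu(\{4\})}{\pi(s-4)}
$$

to be square integrable near $s=4$. The first term has the exact order $(s-4)^{-\ell-1/2}$, which the second cannot cancel. The modulus of the difference is therefore at least a positive constant times $(s-4)^{-1/2}$. This is not square integrable. ∎

The function (6) is of this type. By the Luzin–Privalov theorem [14], a nonzero analytic function cannot have vanishing nontangential limits on a set of positive measure. Hence, **for every $\lambda$, $W\ne0$ almost everywhere on $\{\eta^->0\}$.**

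Without analyticity, uniqueness can fail. At a single energy, $|S-1|^2+(\mathrm{Re}\,S)^2/\varepsilon$ has two minima on the unit circle when $\varepsilon<1$.

## IV. Determination of parameters

### A. The optimal fit

The parameters are found by maximizing

$$
D(\lambda)=D_0(\lambda)-\varepsilon\|\lambda\|^2,\qquad D_0(\lambda)=\chi^2(f[\lambda])+2\langle\lambda,r(f[\lambda])\rangle. \tag{12}
$$

For a given $\lambda$, put $\kappa=|W|$ on the elastic interval and $\kappa=\min(1,|W|/\eta^-)$ above it, with $\kappa=1$ where $\eta^-=0$. By Lemma 1, $\kappa>0$ almost everywhere. We write $\|\cdot\|_{w\kappa}$ for the norm (3) with weight $w\kappa$.

**Theorem 1.** Take any $\varepsilon>0$ and any finite set of relations (4), compatible or not.

(a) $D$ is strictly concave, has the continuous gradient $2(r(f[\lambda])-\varepsilon\lambda)$, and has a unique maximizer $\lambda_\varepsilon$.

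(b) $f_\varepsilon=f[\lambda_\varepsilon]$ is the only minimizer of $E$ among all admissible amplitudes, and $E(f_\varepsilon)=D(\lambda_\varepsilon)$.

(c) For every $\lambda$, with $\gamma(\lambda)=\|r(f[\lambda])-\varepsilon\lambda\|^2/\varepsilon$,

$$
0\le E(f[\lambda])-E(f_\varepsilon)\le\gamma(\lambda),\qquad \|f_\varepsilon-f[\lambda]\|^2_{w\kappa}\le\gamma(\lambda). \tag{13}
$$

(d) If $\lambda^N$ maximizes $D$ on $Y_N$, then $f[\lambda^N]\to f_\varepsilon$ in $L^2$ and $\gamma(\lambda^N)\to0$.

*Proof.* Put $h=g-i\overline V/w$, so that $W=1+2i\rho h$. Using Eq. (7) and completing the square,

$$
\chi^2(f)+2\langle\lambda,r(f)\rangle=\|f-h\|_w^2+\text{terms independent of }f,
$$

and $|f-h|=|S-W|/2\rho$.

Write $S=\eta\hat S$ and $W=|W|\hat W$, where hats denote unit complex numbers. Let $S_\lambda=\eta_\lambda\hat W$ be the value (9). Then

$$
|S-W|^2=(\eta-|W|)^2+\eta|W|\,|\hat S-\hat W|^2,
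$$

$$
|S-S_\lambda|^2=(\eta-\eta_\lambda)^2+\eta\eta_\lambda|\hat S-\hat W|^2.
$$

Since $\eta_\lambda$ is the point of $[\eta^-,1]$ nearest to $|W|$, we have $(\eta-|W|)^2-(\eta_\lambda-|W|)^2\ge(\eta-\eta_\lambda)^2$. On the elastic interval $\eta=\eta_\lambda=1$. In all cases, therefore,

$$
|S-W|^2-|S_\lambda-W|^2\ge\kappa\,|S-S_\lambda|^2.
$$

Multiply by $w/4\rho^2$, integrate, and use $\|r\|^2/\varepsilon=2\langle\lambda,r\rangle-\varepsilon\|\lambda\|^2+\|r-\varepsilon\lambda\|^2/\varepsilon$. For every admissible $f$ and every $\lambda$ this gives

$$
E(f)-D(\lambda)\ge\|f-f[\lambda]\|_{w\kappa}^2+\frac1\varepsilon\|r(f)-\varepsilon\lambda\|^2, \tag{14}
$$

with equality at $f=f[\lambda]$. It also shows that $D_0(\lambda)$ is the minimum of $\chi^2(f)+2\langle\lambda,r(f)\rangle$ over admissible $f$. So $D_0$ is concave.

Next we show that $\lambda\mapsto f[\lambda]$ is continuous into $L^2$. If $\lambda_n\to\lambda$, every subsequence has a further subsequence on which $h_n\to h$ almost everywhere, with a common $L^2$ majorant. The map $W\mapsto S$ of Eq. (9) is continuous except at $W=0$, $\eta^->0$. By Lemma 1 this exception occupies a null set of energies. Moreover $|f[\lambda_n]|\le2|h_n|$, because $f[\lambda_n]$ is the allowed value nearest to $h_n$ and $f=0$ is allowed. Dominated convergence proves the claim.

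The minimum property of $D_0$ gives

$$
2\langle\lambda'-\lambda,r(f[\lambda'])\rangle\le D_0(\lambda')-D_0(\lambda)\le2\langle\lambda'-\lambda,r(f[\lambda])\rangle.
$$

With the continuity just shown, this yields the gradient. The function $D$ is continuous, strictly concave, and tends to $-\infty$ as $\|\lambda\|\to\infty$. It therefore has a unique maximizer, which proves (a).

At the maximum, $r(f_\varepsilon)=\varepsilon\lambda_\varepsilon$. The equality case of Eq. (14) gives $E(f_\varepsilon)=D(\lambda_\varepsilon)$. Since $\kappa>0$ almost everywhere, every other admissible $f$ has a larger $E$. This is (b).

For (c), note that $\gamma(\lambda)=E(f[\lambda])-D(\lambda)$ and apply Eq. (14) to $f=f_\varepsilon$.

Finally, let $P_N$ be the orthogonal projector on $Y_N$. Concavity of $D_0$ gives

$$
\varepsilon\|\lambda^N-\lambda_\varepsilon\|^2\le D(\lambda_\varepsilon)-D(\lambda^N)\le D(\lambda_\varepsilon)-D(P_N\lambda_\varepsilon)\to0,
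$$

and (d) follows by continuity. ∎

### B. Comparison with earlier fits and uncertainties

The construction can be applied directly to an existing parameterization. Let $g$ be admissible, with $\eta^-<\eta<1$ on some interval in each wave, as for the global fits of Refs. [3,4]. Then

$$
E(f_\varepsilon)<E(g)\qquad\text{and}\qquad\|r(f_\varepsilon)\|<\|r(g)\|, \tag{15}
$$

unless $g$ already minimizes $\|r\|$ over all $L^2$ functions, unitary or not.

Indeed, if $f_\varepsilon\ne g$, both inequalities follow from Theorem 1(b) and $\chi^2(g)=0$. If $f_\varepsilon=g$, Eq. (9) forces $V_a=0$ on those intervals, and hence everywhere. By Eq. (7), $r(g)=\varepsilon\lambda_\varepsilon$ is then orthogonal to every $r(f)-r(g)$, which is the stated exception. By Theorem 1(d), the inequalities (15) also hold for all sufficiently large finite $N$.

Equation (14) further gives error regions that cover every functional form. For any one choice of $\lambda$, all admissible amplitudes with $E(f)\le E_0$ lie in the ellipsoid

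$$
\|f-f[\lambda]\|^2_{w\kappa}\le E_0-D(\lambda). \tag{16}
$$

In particular, a single set of coefficients with $D(\lambda)>E_0$ proves that no admissible amplitude describes the input at that level. The three conflicting data sets of Ref. [3] can thus be tested without the doubt that a poor fit is due to the ansatz.

### C. Exact fulfillment of the dispersion relations

Now impose one relation per wave at each energy, with $c_{ka}=\delta_{ka}$. We use the Roy equations on $(4,s_R)$ and the FDRs on $(s_R,s_F)$, where $s_a\le s_R\le s_F<s_M$. The ranges of Ref. [3] are $\sqrt{s_R}\simeq1.1$ GeV and $\sqrt{s_F}\simeq1.4$ GeV. Below $s_R$ the FDRs follow from the same representation (Appendix A).

Numerical conditions may be added if their kernels are linearly independent. This is so for the $f_0(500)$, $f_0(980)$ and $\rho(770)$ poles and residues together with the S0 Adler zero, since each pole or residue condition brings its own complex singularity in $s'$.

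A *solution* is an admissible $f$ with $r(f)=0$. The constraints must be consistent, which we assume in the following form:

**(B)** There is a solution $f^\circ$, continuous on $[4,s_M]$, such that each wave has $f_a^\circ(4)\ne0$ and has $|S^\circ_a|<1$ at some energy.

If the fixed input is exactly right, the physical amplitude is such a solution. It need not be known, and it need not be close to $g$. Below, $\|\cdot\|_1$ is the $L^1$ analogue of $\|\cdot\|$.

**Theorem 2.** Assume (B). There is a constant $\Lambda>0$ such that:

(a) Exactly one solution $f_0$ minimizes $\chi^2$. As $\varepsilon\to0$, $f_\varepsilon\to f_0$ in $L^2$, and $\|r(f_\varepsilon)\|_1\le\Lambda\varepsilon$.

(b) The S matrix of $f_0$ continues analytically through every elastic energy that is interior to a piece and at which the driving term is analytic.

(c) Both statements survive any change of $d$ by at most $1/(2\Lambda)$ in the supremum norm, without assuming (B) for the new $d$.

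Thus Eqs. (9) and (10) reach the best exact solution by taking $N\to\infty$ and then $\varepsilon\to0$. The Roy representation continues $f_0$ to the complex plane. Within its domain, this continuation has the left cut required by crossing and no first-sheet poles. It has exactly the resonance poles and residues that were imposed.

So flexible a fit might be expected to absorb errors in the input by creating narrow resonances. The next result excludes this for accurate input, away from the thresholds.

**Theorem 3.** Assume (B), and keep the weights, pieces and constraints fixed. Let inputs $g_n$ tend to $f^\circ$ in $L^2$, and let $f_n$ be their best exact fits. Then

$$
\|f_n-f^\circ\|_w\le2\|g_n-f^\circ\|_w.
$$

Suppose also that, in one wave, the $g_n$ are analytic and uniformly bounded in a fixed complex disc around an energy of the kind described in Theorem 2(b). Then the S matrices of that wave are, for large $n$, analytic in a smaller fixed disc and converge uniformly there to $S^\circ$.

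That disc extends to the second sheet, so it contains no resonance pole. A closed interval of such energies is covered by finitely many discs. Theorems 2 and 3 are proved in Appendix B.

## V. Summary

We have shown that the dispersively constrained fit (5) of the ππ S and P waves has a unique global optimum, with elastic unitarity kept as an equality. The parameterization (9), (10) converges to it. Its coefficients come from a maximization with no false maxima, and Eq. (13) bounds the truncation error. Applied to an earlier global fit, it strictly reduces the dispersive violation whenever any reduction is possible. Under hypothesis (B), the violation can be made to vanish.

The scope of these results is limited in the following ways.

- We have not computed the coefficients $B_{kn}$, so the numerical size of the gain is not known. We have not verified (B) for published driving terms, but Theorem 1 does not need it.
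- The energy ranges of the dispersion relations are unchanged, and the higher waves and Regge input are held fixed.
- Equation (3) treats errors at different energies as uncorrelated, with one weight for the real and imaginary parts.
- Equation (9) is meant for real energies. Complex values come from the dispersive integrals.
- Convergence in $L^2$ controls those integrals away from the cuts. It does not control pointwise values at thresholds, such as scattering lengths.

## Appendix A: Roy and forward dispersion relations

Let $M_I=\mathcal C[\mathrm{Im}f_{(I,\ell)}]$, integrated over $J$. The Roy representation of the invariant amplitude [1,7] is

$$
\frac{A(s,t,u)}{32\pi}=\alpha_1+\alpha_2s+\frac{M_0(s)-M_2(s)}3+\frac{M_2(t)+M_2(u)}2+\frac38\big[(s-u)M_1(t)+(s-t)M_1(u)\big]+\dots
$$

The dots stand for higher waves and energies above $s_M$. The subtracted integrals of Ref. [7] differ from ours by polynomials, which are absorbed in $\alpha_{1,2}$.

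Put $t=-2q^2(1-\zeta)$ and $u=-2q^2(1+\zeta)$. The isospin amplitudes are then

$$
\frac{T^I}{32\pi}=(2\ell+1)P_\ell(\zeta)q^{2\ell}\Big[M_I(s)+\sum_j\alpha_jp_{Ij}\Big]+\sum_{I'}\Gamma_{II'}\big[Z_{I'}(\zeta)+(-1)^\ell Z_{I'}(-\zeta)\big]+\dots
$$

Here $Z_{I'}(\zeta)=[3(s-u)/4]^{\ell'}M_{I'}(t)$. In the order $I=0,1,2$,

$$
p_1=(5,0,2),\qquad p_2=(2s+4,\tfrac43,4-s),\qquad
\Gamma=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix}.
$$

We project using $\int_{-1}^1P_\ell(\zeta)\,d\zeta/(s'-t)=q^{-2}Q_\ell(1+s'/2q^2)$, where $Q_\ell$ is the Legendre function of the second kind. This gives Eq. (4) with $c$ the identity and

$$
K^{\rm Roy}_{II'}(s,s')=\frac{\Gamma_{II'}}\pi\left\{\Big[\tfrac34(2s+s'-4)\Big]^{\ell'}\frac{Q_\ell(1+s'/2q^2)}{q^{2\ell+2}}-\tfrac32\delta_{\ell0}\delta_{\ell'1}\right\}.
$$

For the FDRs we instead set $\zeta=1$, divide by $(2\ell+1)q^{2\ell}$, and move the real parts of the higher waves into $d$. Then

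$$
K^{\rm FDR}_{II'}(s,s')=\frac{\Gamma_{II'}}{\pi(2\ell+1)q^{2\ell}}\left\{\frac{[3(2s-4)/4]^{\ell'}}{s'}+(-1)^\ell\frac{[3s/4]^{\ell'}}{s'+s-4}\right\}.
$$

Both kernels stay bounded as $s\to4$ and are analytic in $s'$ off $(-\infty,0]$. They are also analytic in $s$ near physical energies. Where the Roy equations hold, the FDRs hold too, provided the real parts of the higher waves are taken from the same representation.

The GKPY equations, subtracted away from threshold, have the same form. Requiring that $[A(s,0,u)-A(u,0,s)]/(s-u)$ vanish at infinity fixes $\alpha_2+\frac34M_1(0)$ in terms of the remaining input; this is Olsson's sum rule. Eliminating $\alpha_2$ adds to the kernels a term proportional to $1/s'$. The unsubtracted odd FDR is obtained in the same way.

## Appendix B: The exact limit

We omit the wave index where possible, and $C$ denotes constants. In the setting of Sec. IV C, $V=\mathcal C\lambda+R$, with $\mathrm{Im}V=\lambda$ on $J$ and $\sup_\Omega|R|\le C\|\lambda\|_1$.

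### 1. Limits of multipliers

Let $\|\lambda_n\|_1$ be bounded. Along a subsequence, $\lambda_n\,ds\to\mu$ weakly as measures on $[4,s_F]$, and $R_n\to R$ by Montel's theorem. Then $V_n\to\mathcal C\mu+R$ locally uniformly in $\Omega_+$. For smooth $\theta$ with compact support in $J$,

$$
\int\theta V_n=\int(i\theta-H\theta)\lambda_n+\int\theta R_n\;\longrightarrow\;\int(i\theta-H\theta)\,d\mu+\int\theta R. \tag{B1}
$$

*If in addition $V_n\to0$ in $L^1$ on some interval, then $\mu=0$ and $R=0$.* Indeed, $\mu$ vanishes on that interval, so $\mathcal C\mu+R$ is analytic across it, and it is zero there by Eq. (B1). It therefore vanishes in $\Omega_+$. Stieltjes inversion gives $\mu=0$, and then $R=0$.

### 2. A bound on the multipliers

For $\beta>0$, let $\mathcal B_\beta$ be the set of $\lambda\in Y$ such that

$$
-\langle\lambda,r(f)\rangle=\sum_a\int\mathrm{Im}[V(f^\circ-f)]\le\|f-f^\circ\|_w^2+\beta \tag{B2}
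$$

for every admissible $f$. Since $\chi^2(f)\le2\|f-f^\circ\|_w^2+2\chi^2(f^\circ)$, the inequality $D_0(\lambda)\ge0$ implies Eq. (B2) for any $\beta\ge\chi^2(f^\circ)$. This applies to every $\lambda_\varepsilon$, because $D_0(\lambda_\varepsilon)\ge D(\lambda_\varepsilon)\ge D(0)\ge0$.

**Lemma 2.** On $\mathcal B_\beta$, $\|\lambda\|_1$ is bounded, and so is $\int_L|V|$ for each compact $L\subset J$. As $\beta\to0$, $V\to0$ uniformly for $\lambda\in\mathcal B_\beta$ on compact subsets of $\Omega_+$.

*Proof.* We insert in Eq. (B2) amplitudes that differ from $f^\circ$ in one wave.

First, $f^\circ(4)$ is real and nonzero, so $\mathrm{Re}f^\circ$ stays away from zero on some interval $[4,s_1]$. At the points of that interval where $\lambda\,\mathrm{Re}f^\circ>0$, take $f=-\overline{f^\circ}$. This conjugates $S$ and is admissible. It gives

$$
\int_4^{s_1}\max(0,\lambda\,\mathrm{Re}f^\circ)\le C. \tag{B3}
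$$

Second, take $S=\overline V/|V|$ at the points of $L$ where $V\neq0$. This gives

$$
\int_L\big(|V|-\mathrm{Re}(VS^\circ)\big)\le C_L. \tag{B4}
$$

Choose a smooth $\psi$ with $|\psi-S^\circ|\le1/2$. For a smooth cutoff $\theta\ge0$ with compact support in $J$, Eq. (B4) implies

$$
\int\theta|V|\le2\,\mathrm{Re}\int\theta\psi V+C_\theta. \tag{B5}
$$

By the equality in Eq. (B1), the right side is at most $C(1+\|\lambda\|_1)$. It thus suffices to bound $\|\lambda\|_1$.

Suppose $\nu_n=\|\lambda_n\|_1\to\infty$ within $\mathcal B_\beta$, and apply part 1 to $\lambda_n/\nu_n$. Each wave has an interval on which $\sup|S^\circ|<1$. There Eq. (B4) gives $V_n/\nu_n\to0$ in $L^1$. Hence $\mu=R=0$ in every wave.

Equations (B1) and (B5) now give $\lambda_n/\nu_n\to0$ in $L^1$ away from threshold, since $s_F<s_M$. Near threshold, Eq. (B3) says that $\lambda_n$ has one sign up to a term bounded in $L^1$. Weak convergence to zero then implies $L^1$ convergence there too.

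The normalized numerical multipliers must therefore have a nonzero limit along a subsequence. But $R$ is the corresponding combination of their linearly independent kernels, which contradicts $R=0$. If there are no numerical conditions, the contradiction is immediate.

For the last statement, take $f=f^\circ-i\tau\overline V/|V|$ where $V\ne0$ on the same inelastic interval. This is admissible for small $\tau>0$ if $|S^\circ|>\eta^-$ there. In general, replace it by its nearest allowed value if necessary, as follows. With $S^\circ=\eta^\circ e^{i\varphi}$, the values $(\eta^\circ+\tau)e^{i\varphi}$ and $\eta^\circ e^{i(\varphi\pm\tau)}$ are always allowed. Choosing among them and $S^\circ$ pointwise, Eq. (B2) shows that the integrals of $\max(0,\mathrm{Re}(Ve^{i\varphi}))$ and $\eta^\circ|\mathrm{Im}(Ve^{i\varphi})|$ are at most $C(\tau+\beta/\tau)$. Only the inward radial direction can be obstructed, by $\eta^\circ=\eta^-$. To exclude this, we read the inelasticity condition of (B), *for this statement and for Theorem 3 only*, as requiring that $|S^\circ|$ stay strictly between $\eta^-$ and 1, with a uniform margin, on some interval. When $\eta^-=0$ on that interval no lower margin is needed.

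The first choice of $f$ is then admissible, and Eq. (B2) gives $\int|V|\le C\tau+\beta/\tau$ on the interval. With $\tau=\sqrt\beta$ this tends to zero. By part 1, every limit of $V$ as $\beta\to0$ vanishes. ∎

### 3. A uniform version of Lemma 1

**Lemma 3.** The measure of $\{\kappa<\tau\}$ tends to zero with $\tau$, uniformly on $\mathcal B_\beta$.

*Proof.* Only pieces with $\eta^-\not\equiv0$ matter. Let $U$ be a small upper half-disc whose closed diameter is interior to such a piece, and let $\omega_z$ be its harmonic measure.

The conformal map of $U$ onto a disc gives the following bounds. For $z$ in a fixed closed disc $U_0\subset U$, the density of $\omega_z$ is bounded on the diameter and bounded below on its middle half. For $z$ in any smaller concentric half-disc, the density at a point $z'$ of the arc is at most $C\,\mathrm{Im}z\,\mathrm{Im}z'$.

Each $X=V+G$ lies in the Hardy space $H^2(U)$, and $|X(z')|\le C/\mathrm{Im}z'$ on the arc. With Lemma 2, this bounds $\int|X|\,d\omega_z$ for $z\in U_0$. The family is thus bounded in $H^1(U)$.

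Also, $\max_{U_0}|X|\ge c>0$ uniformly. Otherwise part 1 would produce a limit contradicting Lemma 1. At a point of this maximum, the inequality $\log|X(z)|\le\int\log|X|\,d\omega_z$ gives

$$
\int\max(0,-\log|X|)\,d\omega_z\le C.
$$

On the middle half of the diameter, $\{|X|<\tau\}$ therefore has measure at most $C/\log(1/\tau)$. Finitely many such intervals cover the piece up to arbitrarily small measure, and $\kappa\ge\min(1,2\rho|X|/w)$. ∎

### 4. Proof of Theorem 2(a) and (c)

Let $\Lambda$ bound $\|\lambda\|_1$ on $\mathcal B_\beta$ for $\beta=\chi^2(f^\circ)+1$. The bound on the violation follows from $r(f_\varepsilon)=\varepsilon\lambda_\varepsilon$.

As $\varepsilon$ decreases, $m_\varepsilon=\min E$ increases to a limit $m_0\le\chi^2(f^\circ)$. For $\varepsilon'<\varepsilon$, Eq. (14) gives

$$
\|f_{\varepsilon'}-f_\varepsilon\|^2_{w\kappa_\varepsilon}\le m_0-m_\varepsilon.
$$

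By Lemma 3, $f_\varepsilon$ is Cauchy in measure. Its limit $f_0$ is admissible. Being bounded in $L^2$, $f_\varepsilon$ also converges weakly to $f_0$. Since $\|r(f_\varepsilon)\|^2\le\varepsilon m_0$, we get $r(f_0)=0$.

Every solution $f$ has $\chi^2(f)=E(f)\ge m_\varepsilon$ for all $\varepsilon$, and so $\chi^2(f)\ge m_0$. Hence

$$
m_0\le\chi^2(f_0)\le\liminf\chi^2(f_\varepsilon)\le\limsup\chi^2(f_\varepsilon)\le m_0.
$$

Thus $f_0$ is optimal, and convergence of the norms makes the convergence strong.

Any optimal solution $f$ obeys, by Eq. (14),

$$
\|f-f_\varepsilon\|^2_{w\kappa_\varepsilon}\le m_0-m_\varepsilon. \tag{B6}
$$

Lemma 3 then gives $f=f_0$.

For (c), let primes refer to the new driving terms. If $D_0'(\lambda)\ge0$ and $\|\lambda\|_1\le2\Lambda$, then $|\langle\lambda,d'-d\rangle|\le1$. So $\lambda\in\mathcal B_\beta$, and in fact $\|\lambda\|_1\le\Lambda$. The set $\{D_0'\ge0\}$ is convex and contains zero, so all of it lies in $\mathcal B_\beta$. Moreover $m'_\varepsilon\le D_0'(\lambda'_\varepsilon)\le\chi^2(f^\circ)+1$. These two bounds are the only consequences of (B) used in proving (a) and (b).

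### 5. Proof of Theorem 2(b)

Take a small half-disc $U$ centered at the given energy. Let $S_0$ and $S_\varepsilon$ belong to $f_0$ and $f_\varepsilon$. The Roy equation extends $S_0$ to a function in $H^2(U)$ with $|S_0(z)|\le C(\mathrm{Im}z)^{-1/2}$.

Along a subsequence, $X_\varepsilon\to X\in H^1(U)$ locally uniformly off the axis, and $X\not\equiv0$ by Lemma 1. On the diameter, $X_\varepsilon S_\varepsilon=|X_\varepsilon|$ is real. The Cauchy–Schwarz inequality, Lemma 2 and Eq. (B6) therefore give

$$
\int|\mathrm{Im}(X_\varepsilon S_0)|\le\Big(\int|X_\varepsilon|\Big)^{1/2}\Big(\int|X_\varepsilon|\,|S_0-S_\varepsilon|^2\Big)^{1/2}\to0,
$$

with all integrals over the diameter.

Apply the Poisson formula to $X_\varepsilon S_0\in H^1(U)$. On the arc it is bounded by $C(\mathrm{Im}z')^{-3/2}$, which is integrable against $\omega_z$. In the limit, $F=XS_0$ satisfies

$$
\mathrm{Im}F(z)=\int_{\rm arc}\mathrm{Im}F\,d\omega_z=O(\mathrm{Im}z) \tag{B7}
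$$

on smaller half-discs. By Schwarz reflection, $F$ is analytic in the full disc and real on the diameter. It is not identically zero.

Since $|S_0|=1$ on the diameter, $FS_0=\overline FS_0=\overline X$ there. The left side is locally $H^1$ above the axis. The right side is the boundary value of $\overline{X(\bar z)}$, which is locally $H^1$ below it. By Morera's theorem they continue each other. Hence $S_0$ is meromorphic in the disc. Being unimodular on the axis, it has no pole there. ∎

### 6. Proof of Theorem 3

Optimality gives $\|f_n-g_n\|_w\le\|f^\circ-g_n\|_w$, and the triangle inequality proves the first claim. By the Roy representation, $S_n\to S^\circ$ locally uniformly in $U$, with bounded $H^2(U)$ norms.

For the second claim we use (B) with the margin specified at the end of the proof of Lemma 2. Vitali's theorem gives $g_n\to f^\circ$ locally uniformly in the full disc, and so $G_n\to w/(2\rho S^\circ)$.

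All multipliers for the $n$th input lie in $\mathcal B_{\beta_n}$, with $\beta_n\to0$. By Lemma 2, the functions $X_n$ of part 5 are bounded in $H^1(U)$ and tend to $w/(2\rho S^\circ)$ in $U$. Hence $F_n=X_nS_n\to w/2\rho$ in $U$.

The bound (B7) is uniform in $n$, so this convergence extends to compact subsets of the full disc. For large $n$ we then have $|F_n|\ge c>0$ on the disc of half the radius.

On the upper half of that disc, both $S_n$ and $1/S_n=X_n/F_n$ are bounded in $H^1$ and unimodular on the diameter. The Poisson formula bounds them uniformly after the radius is halved again. The reflection $S_n(\bar z)=1/\overline{S_n(z)}$ makes $S_n$ analytic and uniformly bounded on that full disc. Vitali's theorem completes the proof. ∎
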